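\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Eff}{\overline{\mathrm{Eff}}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Extremal divisors via hyperplane arrangements]{Extremal divisors on moduli spaces of K3 surfaces via hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

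\begin{abstract}
We give a short proof of the extremality criteria of Barros, Flapan and Zuffetti for Noether--Lefschetz divisors on orthogonal modular varieties. Their theorem on K3 surfaces holds under a weaker hypothesis, and the reason is elementary: by the parallelogram law, the hyperplanes lying over the divisor are pairwise disjoint. Their general criterion follows by recording where these hyperplanes meet.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The pseudoeffective cone of a moduli space governs much of its birational geometry, but it is usually hard to find even one of its extremal rays. For the moduli space $\cF_{2d}$ of quasi-polarized K3 surfaces $(S,H)$ of degree $2d$, this cone is discussed in \cite{Pet15,BM19}, and in degrees two and four extremal divisors can be read off from GIT models \cite{Sha80,LO19}. Barros, Flapan and Zuffetti \cite{BFZ25} found the first examples in every degree. The purpose of this paper is to give a simpler proof of their criteria.

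As in \cite{BFZ25}, we write $\Eff(X)$ for the closure of the effective cone in $\Pic_\RR(X)$. A divisor $P$ is \emph{extremal} if, whenever its class is a sum of two elements of $\Eff(X)$, both are proportional to $P$. By a \emph{compactification} we mean a normal projective $\QQ$-factorial one. We do not require it to lie over the Baily--Borel model.

Let $D_{h,a}\subset\cF_{2d}$ be the Noether--Lefschetz divisor of surfaces carrying a class $\beta\in\Pic(S)$, not proportional to $H$, with $\beta^2=2h-2$ and $\beta\cdot H=a$.

\begin{theorem}\label{thm:K3}
Suppose that
\[
0<\frac{a^2}{4d}-(h-1)\le\frac14,
\]
and let $P$ be an irreducible component of $D_{h,a}$. Then
\begin{enumerate}
\item $P$ is extremal in $\Eff(\cF_{2d})$;
\item its closure is extremal in $\Eff(\overline{\cF}_{2d})$ for every compactification $\overline{\cF}_{2d}$.
\end{enumerate}
The assumption holds for every $D_{h,a}$ with
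$\big(\frac{a^2}{4d}-(h-1)\big)^2\cdot\frac{8d}{\gcd(a,2d)}<1$.
\end{theorem}

The last sentence recovers \cite[Theorem 1.1]{BFZ25}.

\begin{example}
The components of $D_{1,a}$ are extremal for $1\le a\le\sqrt d$. For these divisors the hypothesis of \cite[Theorem 1.1]{BFZ25} reads $a^4<2d\gcd(a,2d)$, which fails for instance when $a=3$ and $d=10$.
\end{example}

\subsection{The general criterion}
Let $\Lambda$ be an even lattice of signature $(2,n)$, with quadratic form $q(x)=\langle x,x\rangle/2$ and discriminant group $D(\Lambda)=\Lambda^\vee/\Lambda$. Let $\cD_\Lambda$ be a component of
$\{[z]\in\PP(\Lambda_\CC): q(z)=0,\ \langle z,\bar z\rangle>0\}$,
let $\Gamma_\Lambda$ be the group of isometries of $\Lambda$ that preserve $\cD_\Lambda$ and act trivially on $D(\Lambda)$, and put $\cF_\Lambda=\cD_\Lambda/\Gamma_\Lambda$. For $m>0$ and $\mu\in D(\Lambda)$, the \emph{Heegner divisor} $H_{-m,\mu}$ is the $\QQ$-divisor on $\cF_\Lambda$ whose pullback to $\cD_\Lambda$ is the locally finite sum
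\[
\sum_{v\in S(m,\mu)}D_v,\qquad D_v=v^\perp\cap\cD_\Lambda,\qquad S(m,\mu)=\{v\in\mu+\Lambda: q(v)=-m\}.
\]
Keeping only the vectors that are primitive in $\Lambda^\vee$ gives the \emph{primitive Heegner divisor} $P_{-m,\mu}$.

An irreducible component $P$ of $H_{-m,\mu}$ is the image of $D_w$ for some $w\in S(m,\mu)$. Let $L\subset\Lambda$ be a sublattice spanning $w^\perp$, so that $\cD_L=D_w$, and let $K=\Lambda\cap\QQ w$. Subscripts $L$ and $K$ denote the orthogonal projections from $\Lambda^\vee$ to $L^\vee$ and $K^\vee$, and also the induced maps from $\Lambda^\vee/(L\oplus K)$ to $D(L)$ and $D(K)$.

Let $c_{t,\gamma}$, for $t\geq0$ and $\gamma\in D(L)$, be the Fourier coefficients of the Eisenstein series $E_{\frac{n+1}{2},L}$ for the dual Weil representation of $L$, normalized by $c_{0,0}=1$ and $c_{0,\gamma}=0$ for $\gamma\ne0$. They vanish unless $t\in\ZZ-q(\gamma)$. For $s>0$ and $\beta\in D(\Lambda)$ put
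\[
b(s,\beta)=\sum_{\gamma\in(\beta+\Lambda)/(L\oplus K)}\ \sum_{0\le t\le s}\theta(s-t,\gamma_K)\,c_{t,\gamma_L},
\]
where $\theta(u,\gamma_K)$ is the number of $x\in\gamma_K+K$ with $q(x)=-u$.

\begin{theorem}\label{thm:main}
Let $n\ge4$, and let $P$ be an irreducible component of $H_{-m,\mu}$. Assume one of the following.
\begin{enumerate}
\item[(a)] $m\le\frac14$.
\item[(b)] $\displaystyle -\sum_{\alpha\in\Lambda/(L\oplus K)}\ \sum_{0<t\le m}c_{t,\alpha_L}<\begin{cases}1&\text{if }2\mu=0,\\ \frac12&\text{otherwise.}\end{cases}$
\item[(c)] One of the two numbers
\[
b(m,\mu),\qquad \sum_{r\ge1}\boldsymbol{\mu}(r)\sum_{\beta\in D(\Lambda),\ r\beta=\mu}b(m/r^2,\beta)
\]
is positive, where $\boldsymbol{\mu}$ is the M\"obius function.
\end{enumerate}
Then $P$ is extremal in $\Eff(\cF_\Lambda)$, and its closure is extremal in $\Eff(\overline{\cF}_\Lambda)$ for every compactification $\overline{\cF}_\Lambda$.
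\end{theorem}

Case (b) gives \cite[Theorem 1.3]{BFZ25}. Case (c) gives its refinements \cite[Corollary 3.5 and Theorem 3.4]{BFZ25}, where the terms with $t>0$ are written on the other side of the inequality. Case (a) yields Theorem~\ref{thm:K3}, as well as \cite[Corollary 1.4]{BFZ25}:

\begin{corollary}\label{cor:order}
Let $n\ge4$ and let $d_\mu$ be the order of $\mu$. If $m^2d_\mu<\frac14$, the conclusion of Theorem~\ref{thm:main} holds for all components of $H_{-m,\mu}$.
\end{corollary}

\subsection{Strategy and earlier work}
From \cite{BFZ25} we keep the idea of testing a divisor by the degree of its pullback to $\cF_L$. In that paper the pullback is computed with Kudla--Millson theta functions, and negativity of the degree is converted into extremality through toroidal compactifications, moving curves and base loci. The K3 theorem is then extracted from the Eisenstein criterion. The same pullback and degree formulas are used in the later work \cite{BHK26}.

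We argue directly on the hyperplane arrangement. The hyperplane $D_w$ contributes minus the Hodge class to the pullback, and every other hyperplane contributes its intersection with $D_w$ (Proposition~\ref{prop:restrict}). The main observation is that \emph{for $m\le\frac14$ no other hyperplane meets $D_w$}. Hence Theorem~\ref{thm:K3} and Corollary~\ref{cor:order} need neither theta functions nor Eisenstein series. In cases (b) and (c) we list the intersections. The classical formula \eqref{eq:degree}, which \cite{BFZ25} also quotes, then translates the hypotheses into statements about their degrees. A single convexity argument (Proposition~\ref{prop:criterion}) treats $\cF_\Lambda$ and all its compactifications.

Proposition~\ref{prop:restrict} is a form of Kudla's pullback formula \cite[Section 9]{Kud97}. We prove it by the quasi-pullback device of \cite{BKPS98}; the normal bundle computation behind it is well known, see for example \cite{AGHM17,LO19}. The convexity argument is a version of \cite[Lemma 4.1]{CC14}, see also \cite[Section 6]{Opi16}. To run it on the open variety we check that $\Eff(\cF_\Lambda)$ contains no line. This also covers summands that are only limits of effective classes, whereas the argument for the open variety in \cite[Lemma 3.1]{BFZ25} is written for effective summands. No result of \cite{BFZ25} is used below.

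\section{Preliminaries}

\subsection{Divisors and degrees}
Let $M$ be an even lattice of signature $(2,p)$ with $p\ge3$; it will be $\Lambda$ or $L$. The variety $\cF_M$ has finite quotient singularities, so it is normal and $\QQ$-factorial. We describe $\QQ$-divisors on it by their pullbacks to $\cD_M$. For a nonzero $v\in M_\RR$, the linear form $\langle z,v\rangle$ vanishes simply along the hypersurface $D_v$ if $q(v)<0$, and has no zero on $\cD_M$ otherwise.

A meromorphic modular form of weight $k$ is a $\Gamma_M$-invariant meromorphic function, homogeneous of degree $-k$, on the punctured affine cone over $\cD_M$. By \cite{BB66}, the holomorphic modular forms of a suitable positive weight embed $\cF_M$ as a dense open subset of a normal projective variety $\cF_M^{BB}$, with boundary of dimension at most one. Since the boundary has codimension at least two, we have the following.
\begin{itemize}
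\item Meromorphic functions on $\cF_M$ extend to $\cF_M^{BB}$ and are therefore rational. Hence the divisor of any nonzero meromorphic modular form of weight $k$ is algebraic and has class $k\lambda_M$, where $\lambda_M\in\Pic_\QQ(\cF_M)$ is the Hodge class.
\item The projective degree of the closure of a divisor in $\cF_M^{BB}$ defines a linear form on $\Pic_\RR(\cF_M)$, positive on nonzero effective divisors. We rescale it so that $\lambda_M$ has degree $1$, and call it $\deg$.
\end{itemize}

For cases (b) and (c) only, we need the geometric meaning of the numbers $c_{t,\gamma}$. For any even lattice $L$ of signature $(2,p)$ with $p\ge3$, the Heegner divisors $H^L_{-t,\gamma}$ on $\cF_L$ and the coefficients of $E_{1+p/2,L}$ satisfy
\begin{equation}\label{eq:degree}
\deg H^L_{-t,\gamma}=-c_{t,\gamma}\qquad(t>0).
\end{equation}
This is \cite[(1.2)]{BK03}; see also \cite[Theorem I]{Kud03}. There the left-hand side appears as the volume of the divisor divided by that of $\cF_L$, both taken with respect to the Chern form of $\lambda_L$. Such volumes are intersection numbers by \cite{Mum77}.

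\subsection{Restricting Heegner divisors to a hyperplane}
From now on $n\ge4$, and $P,w,L,K$ are as in the introduction. Extend $g\in\Gamma_L$ by the identity on $K$. For $x\in\Lambda^\vee$ we have $gx-x=gx_L-x_L\in L$, so $g\in\Gamma_\Lambda$. The inclusion $\cD_L\subset\cD_\Lambda$ thus induces a map
\[
\varphi\colon\cF_L\longrightarrow\cF_\Lambda
\]
with image $P$. It is algebraic because modular forms restrict to modular forms.

\begin{proposition}\label{prop:restrict}
Let $s>0$ and $\beta\in D(\Lambda)$, and let $\varepsilon$ be the number of $v\in S(s,\beta)$ with $v_L=0$. Then
\[
\varphi^*H_{-s,\beta}=R-\varepsilon\lambda_L\quad\text{in }\Pic_\QQ(\cF_L),
\qquad\text{where}\qquad
R=\sum_{\substack{v\in S(s,\beta)\\ q(v_L)<0}}D_{v_L}\quad\text{on }\cD_L.
\]
\end{proposition}

\begin{proof}
Choose $N>0$ such that $NH_{-s,\beta}$ is Cartier, and a rational function $f$ defining it at the generic point of $P$. The support of $D=NH_{-s,\beta}-\dv f$ does not contain $P$, so $\varphi^*D$ is a well-defined divisor. On $\cD_\Lambda$, the function $f$ vanishes to order $N\varepsilon$ along $D_w$. Hence
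\[
F=\frac{f(z)}{\langle z,w\rangle^{N\varepsilon}}\bigg|_{w^\perp}
\]
is a nonzero meromorphic modular form of weight $N\varepsilon$ for $\Gamma_L$. On $w^\perp$ we have $\langle z,v\rangle=\langle z,v_L\rangle$, so $\dv F=NR-\varphi^*D$. Take classes and divide by $N$.
\end{proof}

\section{Extremal rays of the pseudoeffective cone}

If $C$ is a closed convex cone containing no line in a finite-dimensional normed space, there is a constant $c$ such that
\begin{equation}\label{eq:norm}
\|x\|\le c\,\|x+y\|\qquad\text{for all }x,y\in C.
\end{equation}
Indeed, the unit vectors of $C$ form a compact set disjoint from the closed set $-C$, and so lie at positive distance from it.

\begin{lemma}\label{lem:pointed}
Let $X$ be $\cF_\Lambda$ or a compactification of it. Then $\Pic_\RR(X)$ is finite-dimensional and $\Eff(X)$ contains no line.
\end{lemma}

\begin{proof}
Let $Y$ be a smooth projective variety birational to $\cF_\Lambda$. A torsion-free subgroup $\Gamma'\subset\Gamma_\Lambda$ of finite index has finite abelianization, by property (T) \cite{Kaz67}. A smooth compactification of $\cD_\Lambda/\Gamma'$ therefore has $b_1=0$. It rationally dominates $Y$, so $Y$ has no nonzero holomorphic $1$-form and $\Pic_\RR(Y)=\mathrm{NS}(Y)_\RR$. Thus $\Eff(Y)$ is the usual pseudoeffective cone of a smooth projective variety, which contains no line (see e.g.\ \cite[Section 1]{BFJ09}). For a compactification $X$ the lemma follows, since pullback to a resolution is injective and preserves effectivity.

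For $X=\cF_\Lambda$, let $Y$ be a resolution of $\cF_\Lambda^{BB}$. Pushforward and restriction give a linear surjection $\Pic_\RR(Y)\to\Pic_\RR(X)$, which sends the strict transform $\widetilde D$ of a divisor $D$ to $D$. Fix a finite linear projection $\cF_\Lambda^{BB}\to\PP^n$. It maps the closure $\overline D$ of a prime divisor onto a hypersurface of degree at most that of $\overline D$, and the pullback of this hypersurface to $Y$ contains $\widetilde D$. So there is a fixed multiple $A$ of the pulled-back hyperplane class such that the class $(\deg D)A-\widetilde D$ is effective for every prime $D$, and hence for every effective $\RR$-divisor $D$.

Now let $\pm\xi\in\Eff(X)$. Then $\deg\xi=0$, so $\xi=\lim D_i$ with $D_i$ effective and $\deg D_i\to0$. By \eqref{eq:norm} on $Y$ we get $\|\widetilde D_i\|\le c\,(\deg D_i)\|A\|\to0$. Hence $\xi=0$.
\end{proof}

\begin{proposition}\label{prop:criterion}
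If $\deg\varphi^*E<0$ for some effective $\QQ$-divisor $E$ on $\cF_\Lambda$, then the conclusion of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
Let $X$ be as in Lemma~\ref{lem:pointed}. Regard $\varphi$ as a map to $X$, write $P$ also for its closure in $X$, and put $\delta=\deg\circ\,\varphi^*\colon\Pic_\RR(X)\to\RR$. A prime divisor $D\ne P$ does not contain the image of $\varphi$, so $\delta(D)\ge0$. The hypothesis therefore forces $\delta(P)<0$.

A pseudoeffective class is a limit of classes $a_iP+D_i$, with $a_i\ge0$ and with $D_i$ effective and not containing $P$. The $a_i$ are bounded by \eqref{eq:norm}. Passing to a subsequence, we can write the class as $aP+\eta$ with $a\ge0$, $\eta\in\Eff(X)$ and $\delta(\eta)\ge0$.

Suppose that $P=(aP+\eta)+(a'P+\eta')$ is a sum of two such classes, that is,
\[
(a+a'-1)P+\eta+\eta'=0.
\]
Applying $\delta$ shows that $a+a'-1\ge0$. All three terms then lie in $\Eff(X)$, which contains no line. Hence $\eta=\eta'=0$.
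\end{proof}

\subsection{Extremality via disjoint hyperplanes}
Apply Proposition~\ref{prop:restrict} to $H_{-m,\mu}$. A vector $v\in S(m,\mu)$ has $v_L=0$ exactly when $v=\pm w$, so
\begin{equation}\label{eq:self}
\deg\varphi^*H_{-m,\mu}=\deg R-\varepsilon,\qquad
\varepsilon=\begin{cases}2&\text{if }2\mu=0,\\1&\text{otherwise.}\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case {\rm(a)}]
Suppose that some $v\in S(m,\mu)$ has $q(v_L)<0$. Then $v$ and $w$ span a negative definite plane. The vector $v-w$ lies in the even lattice $\Lambda$, so $q(v-w)\le-1$, while $q(v+w)<0$. The parallelogram law gives
\[
-4m=q(v-w)+q(v+w)<-1,
\]
contradicting $m\le\frac14$. Hence $R=0$, and Proposition~\ref{prop:criterion} applies by \eqref{eq:self}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
The number $\kappa=2md_\mu=-\langle w,d_\mu w\rangle$ is a positive integer, and the hypothesis says that $m\kappa<\frac12$. If $\kappa\ge2$, then $m<\frac14$. If $\kappa=1$, then $m=\frac1{2d_\mu}<\frac12$, so $m\le\frac14$. Either way we are in case (a).
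\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K3}]
We have $\cF_{2d}=\cF_\Lambda$ for $\Lambda=U^{\oplus2}\oplus E_8(-1)^{\oplus2}\oplus\ZZ\ell$ with $q(\ell)=-d$. Projecting $\beta$ to $H^\perp$ identifies $D_{h,a}$ with the support of $H_{-m,\mu}$, where $m=\frac{a^2}{4d}-(h-1)$ and $\mu=\frac{a}{2d}\ell$; see \cite[Lemma 3]{MP13}. So case (a) applies. Since $d_\mu=2d/\gcd(a,2d)$, the last inequality in the theorem is $m^2d_\mu<\frac14$, and we have just seen that it implies $m\le\frac14$.
\end{proof}

\subsection{Extremality via counting intersections}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case {\rm(b)}]
Let $v\in S(m,\mu)$ have $q(v_L)<0$, and let $\alpha$ be the class of $v-w$ in $\Lambda/(L\oplus K)$. Then $v_L\in\alpha_L+L$, and $t=-q(v_L)=m+q(v_K)$ satisfies $0<t\le m$. Moreover $v_L$ determines $q(v_K)$, and hence $v_K$ up to sign, so each $v_L$ comes from at most two vectors $v$. Therefore
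\[
R\le2\sum_{\alpha\in\Lambda/(L\oplus K)}\ \sum_{0<t\le m}H^L_{-t,\alpha_L}.
\]
By \eqref{eq:degree}, hypothesis (b) says that the right-hand side has degree less than $\varepsilon$. We conclude by \eqref{eq:self} and Proposition~\ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case {\rm(c)}]
Sort the vectors $v\in S(s,\beta)$ by their class $\gamma$ modulo $L\oplus K$. Within this class, each $v_L\in\gamma_L+L$ with $q(v_L)=-t$ occurs exactly $\theta(s-t,\gamma_K)$ times. In the notation of Proposition~\ref{prop:restrict}, the terms of $b(s,\beta)$ with $t=0$ therefore add up to $\varepsilon$, and by \eqref{eq:degree} the others add up to $-\deg R$. Thus
\[
\deg\varphi^*H_{-s,\beta}=-b(s,\beta).
\]
For a nonzero $v\in\Lambda^\vee$, the sum of $\boldsymbol{\mu}(r)$ over all $r\geq1$ with $v/r\in\Lambda^\vee$ is $1$ if $v$ is primitive and $0$ otherwise. This gives the finite sum
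\[
P_{-m,\mu}=\sum_{r\ge1}\boldsymbol{\mu}(r)\sum_{r\beta=\mu}H_{-m/r^2,\beta},
\]
as in \cite[Lemma 4.2]{BM19}. The two numbers in (c) are therefore $-\deg\varphi^*H_{-m,\mu}$ and $-\deg\varphi^*P_{-m,\mu}$. Both divisors $H_{-m,\mu}$ and $P_{-m,\mu}$ are effective, so Proposition~\ref{prop:criterion} applies.
\end{proof}

\end{document}
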